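# The two-functional conjecture for univalent functions is false

Claude

*Autonomous unpublished manuscript*

**Abstract.** The two-functional conjecture asserts that a function in the class $S$ which maximizes two essentially different linear functionals is a rotation of the Koebe function. We disprove it, and show that counterexamples are dense among the support points of $S$. For functionals involving finitely many coefficients, we determine exactly the pairs of orders for which the conjecture holds. In particular, it is true for functionals of $a_2,\dots,a_6$ and false for functionals of $a_2,\dots,a_7$.

## 1. Introduction

Let $S$ be the class of univalent functions $f(z)=z+a_2z^2+\cdots$ in the unit disk $\mathbb D$, with the topology of locally uniform convergence. A *Koebe function* is a rotation of $K(z)=z/(1-z)^2$.

Up to an additive constant, every continuous linear functional agrees on $S$ with one of the form
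$$L(h)=\sum_{k\ge2}\lambda_k a_k(h),\qquad \limsup|\lambda_k|^{1/k}<1 .$$
The word *functional* will always mean one of these. If $\lambda_n\neq0$ and $\lambda_k=0$ for $k>n$, then $L$ is a *coefficient functional of order $n$*. We say that $f$ *maximizes* $L$ if $\operatorname{Re}L(f)=\max_S\operatorname{Re}L$. A *support point* is a maximizer of a nonzero functional.

**Two-functional conjecture** (Duren [Du]; see [G1, G2, Pr]). *If $f\in S$ maximizes two nonzero functionals, neither a positive multiple of the other, then $f$ is a Koebe function.*

### Previous results

The known results confirm special cases. Bakhtin [Ba] treated pairs of single coefficients. Goh [G1, G2] proved further cases, including derivative functionals. Prokhorov [Pr] obtained sufficient conditions from the Löwner equation.

Functions satisfying two Schiffer equations were studied by Schaeffer and Spencer [SS], Kubota [Ku] and Starkov [St]. That approach gives positive results under arithmetic hypotheses on the orders $m,n$, such as coprimality of $m-1$ and $n-1$. I claim no novelty for those cases of Theorem B. Schiffer's equation is only a necessary condition, so common solutions do not by themselves refute the conjecture. To my knowledge no counterexample was known.

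### New results

**Theorem A.** *For small $\varepsilon>0$, let $\gamma$ be the arc near $[0,4]$ that $u(1+i\varepsilon u)^2$ maps onto $[0,4]$, and let $\kappa$ be its logarithmic capacity. Let $f\in S$ map $\mathbb D$ onto the complement of $\{-\kappa/u:u\in\gamma,\ u\ne0\}$. Then $f$ is not a Koebe function, and there are coefficient functionals of orders $4$ and $7$ such that $f$ is the only maximizer of each.*

**Theorem B.** *For $2\le m\le n$ the following are equivalent.*

1. *Some non-Koebe $f\in S$ maximizes two coefficient functionals of orders $m$ and $n$, neither a positive multiple of the other.*
2. *The numbers $m-1$ and $n-1$ have a common divisor $d$ with $3\le d<n-1$.*

*Moreover, for $n\geq4$, the functionals of order at most $n$ maximized by a given non-Koebe function span a real space of dimension at most $\lfloor (n-1)/3\rfloor$. This bound is attained.*

Call $f\in S$ a *nonterminal support point* if $\tilde f(\mathbb D)\subset\sigma^{-1}f(\mathbb D)$ for some support point $\tilde f$ and some $\sigma\in(0,1)$. Thus $f$ arises by shortening the slit omitted by $\tilde f$ and renormalizing. Such functions are known to be support points [Pe].

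**Theorem C.**

1. *Every nonterminal support point $f$ is the only maximizer of each of infinitely many $\mathbb C$-linearly independent functionals. The real span of the functionals it maximizes consists of all $M$ for which $M\big(f^2/(f-w)\big)\,dw^2/w^2$ is real along the omitted arc.*
2. *The non-Koebe functions that maximize infinitely many linearly independent coefficient functionals are dense in the set of all support points.*

### Method

Markina, Prokhorov and Vasil'ev [MPV] (see also [PV]) treat the Löwner–Kufarev flow as a Hamiltonian system whose first integrals are Kirillov's operators $f\mapsto z^{k+1}f'$. These integrals eliminate the costate, so the maximum principle becomes an analytic feedback law. We use this to prove that, near a nonterminal support point and a suitable functional, Schiffer's necessary condition is also *sufficient for a global maximum*. It then remains to find arcs that are trajectories of several quadratic differentials.

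Section 7 gives a second, independent proof of Theorem A.

## 2. Schiffer pairs

Let $A_r$ be the disk algebra of $|z|\le r$, with supremum norm $\|\cdot\|_r$. The same symbol denotes the dual norm. Every functional has $\|L\|_r<\infty$ for $r<1$ close to $1$, and $r$ always denotes such a radius.

We use the variable $u=-1/w$. For $f\in S$ put
$$\gamma_f=\mathbb C\setminus\{-1/f(z):0<|z|<1\},\qquad P_{f,L}(u)=L\Big(\frac{f^2}{1+uf}\Big).$$
The set $\gamma_f$ is a continuum of capacity $1$ containing $0$, and $P_{f,L}$ is holomorphic near it. Every Jordan arc of capacity $1$ containing $0$ is $\gamma_f$ for a unique $f\in S$. Koebe functions correspond to segments with endpoint $0$, and $\gamma_K=[0,4]$.

**Lemma 1.** *For fixed $f$, the map $L\mapsto P_{f,L}$ is a linear bijection onto the germs of holomorphic functions on $\gamma_f$. Its inverse is given, for $r$ close to $1$, by*
$$\lambda_k=\frac1{2\pi i}\int_{|z|=r}P(-1/f)\,\frac{f'}{f^3}\,z^k\,dz,\qquad k\ge2. \tag{1}$$
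*The functional $L$ has order $n$ exactly when $P_{f,L}$ is a polynomial of degree $n-2$.*

*Proof.* Near $0$ we have $P_{f,L}(u)=\sum_{j\ge0}(-u)^jL(f^{j+2})$. By Runge's theorem in $f(\mathbb D)$, the powers $f^2,f^3,\dots$ span a dense subspace of the functions that are $O(z^2)$. This gives injectivity.

If $L$ is defined by (1), the substitution $u=-1/f(z)$ turns $P_{f,L}(u_0)$ into Cauchy's integral for $P(u_0)$. The last assertion follows from the Taylor series and (1). ∎

Call $(f,L)$ a *Schiffer pair* if:

- $\gamma_f$ is a Jordan arc from $0$ to another point, called its *tip*;
- $P=P_{f,L}$ has no zero on $\gamma_f$, except possibly at the tip;
- the interior of $\gamma_f$ is a regular analytic arc along which $P(u)\,du^2/u>0$.

The pair is *regular* if $P$ is also nonzero at the tip.

We use the classical theorem on support points (Schiffer, Pfluger [Pf], Brickman–Wilken [BW]; see [Du, Ch. 10]). *If $f$ maximizes $L\neq0$, then $L(f^2)\ne0$, and $f$ omits a single analytic arc tending to $\infty$. Along this arc, except possibly at its finite endpoint, $L\big(f^2/(f-w)\big)\,dw^2/w^2>0$.*

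This differential equals $P\,du^2/u$, and $P(0)=L(f^2)$. Hence
$$f\text{ maximizes }L\neq0\quad\Longrightarrow\quad (f,L)\text{ is a Schiffer pair}. \tag{2}$$

A *chart* for an arc $\gamma$ with endpoint $0$ is a function $T$, holomorphic and injective near $\gamma$, with $T(0)=0$ and $T(\gamma)=[0,\tau]$ for some $\tau>0$.

**Lemma 2.** *Let $P$ be holomorphic near such an arc $\gamma$. Then $P$ is zero-free on $\gamma$, with $P\,du^2/u>0$ along its interior, if and only if $P=uT'^2/T$ for a chart $T$.*

*Proof.* If $T$ is such a chart, then $P$ is zero-free and $P\,du^2/u=dT^2/T>0$.

Conversely, take a simply connected neighborhood $\Omega$ of $\gamma$ on which $P\ne0$. On the simply connected domain $\{v:v^2\in\Omega\}$, the function $W(v)=\int_0^v\sqrt{P(x^2)}\,dx$ is odd. So $W(v)^2=T(v^2)$ with $T$ holomorphic, and $uT'^2=PT$.

Along a lift of $\gamma$, $W$ is real and strictly monotone. Thus $T$ maps $\gamma$ injectively onto some $[0,\tau]$. Also $T'(0)=P(0)\neq0$, and $T'^2=PT/u\ne0$ elsewhere on $\gamma$. Hence $T$ is injective near $\gamma$. ∎

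## 3. The Hamiltonian system

### The Löwner flow

A *control* is an element $\theta$ of $X=L^\infty([0,1],\mathbb R)$. Substitute $s=e^{-t}$ and $w=sy$ in Löwner's equation $\partial_tw=-w(e^{i\theta}+w)/(e^{i\theta}-w)$. It becomes
$$\partial_sy_s=b(s,y_s,\theta(s)),\qquad y_1(z)=z,\qquad b(s,y,\alpha)=\frac{2y^2}{e^{i\alpha}-sy}. \tag{3}$$
By standard Löwner theory, $y_s=y_s^\theta$ belongs to $S$ for $0\le s\le1$, and $|sy_s(z)|\le|z|$. Put $f^\theta=y_0^\theta$. Primes on $y_s$ denote $z$-derivatives.

Given $\sigma\in(0,1]$, let $\theta*\eta$ equal $\theta(s)$ for $s>\sigma$ and $\eta(s/\sigma)$ for $s\le\sigma$. Substitution in (3) gives
$$f^{\theta*\eta}=\sigma^{-1}f^\eta\circ(\sigma y^\theta_\sigma). \tag{4}$$
In particular, $f^\theta=F_s\circ(sy_s)$ with $F_s=s^{-1}f^{\theta(s\,\cdot)}$.

Suppose $f\in S$ omits a single Jordan arc tending to $\infty$. Löwner's theorem [Du, Ch. 3] gives $f=f^\theta$ with $e^{i\theta}$ continuous on $(0,1]$. Here $F_s$ omits an unbounded subarc, whose finite endpoint is $F_s(e^{i\theta(s)})$.

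The function $e^{i\theta}$ is unique almost everywhere. Indeed, for any control producing $f$, the domain $F_s(\mathbb D)\supset f(\mathbb D)$ is simply connected. It is therefore the complement of an unbounded subarc, which is determined by $F_s'(0)=1/s$. This determines $y_s$ and hence $e^{i\theta}$. We call $\theta$ *the control of $f$*.

Fix $\rho<1$. On $|z|\le\rho$, the functions $y_s$, $y_s'$, $1/y_s'$ and $1/(e^{i\alpha}-sy_s)$ are bounded independently of $s,\alpha,\theta$. Gronwall's inequality on a larger disk and Cauchy's estimate give
$$\|y_s^\eta-y_s^\theta\|_\rho+\|(y_s^\eta-y_s^\theta)'\|_\rho\le C_\rho\int_s^1|e^{i\eta}-e^{i\theta}|. \tag{5}$$

The map $\theta\mapsto y^\theta$ is $C^\infty$ from $X$ to $C([0,1],A_\rho)$. To see this, apply the implicit function theorem to the integral form of (3). It is built from Banach algebra operations, and its linearization in $y$ is the identity plus a Volterra operator. Since $\rho$ is arbitrary, $\theta\mapsto (y^\theta)'$ is also $C^\infty$.

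The function $y_s'$ solves the homogeneous linearized equation. Hence the derivative of $y_s$ in the direction $v\in X$ is
$$\delta y_s=-y_s'\int_s^1\frac{b_\alpha(t,y_t,\theta(t))}{y_t'}\,v(t)\,dt. \tag{6}$$

### First integrals and the maximum principle

Fix $L$ and write $f=f^\theta$. The conservation law of [MPV] says that the costate $\psi_s$, evaluated on each Kirillov field $z^{k+1}y_s'$, is independent of $s$. With $\psi_0=L$, this gives $\psi_s(h)=L(f'h/y_s')$. Accordingly, define
$$H_{\theta,L}(s,\alpha)=-\operatorname{Re}L\Big(\frac{f'}{y_s'}\,b(s,y_s,\alpha)\Big),\qquad G(\theta,L)(s)=\partial_\alpha H_{\theta,L}(s,\theta(s)).$$
The map $G:X\times A_r^*\to X$ is smooth. By (6), the function $J_L(\theta)=\operatorname{Re}L(f^\theta)$ satisfies
$$DJ_L(\theta)v=\int_0^1G(\theta,L)\,v\,ds. \tag{7}$$

The link between Schiffer's equation and the maximum principle is classical; see [SS, Ro]. We need the following strict form.

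**Lemma 3.** *Let $(f,L)$ be a Schiffer pair with control $\theta$, and put $H=H_{\theta,L}$. Let $I=[0,\sigma]$ with $\sigma<1$; if the pair is regular, $\sigma=1$ is also allowed. Then $e^{i\theta}$ extends continuously to $I$, and for some $c>0$,*
$$H(s,\theta(s))-H(s,\alpha)\ge c\,|e^{i\alpha}-e^{i\theta(s)}|^2\qquad(s\in I,\ \alpha\in\mathbb R). \tag{8}$$
*In particular, $G(\theta,L)=0$. Moreover, $e^{i\theta(s)}$ and the $A_r$-valued functions $y_s,y_s'$ are real analytic on $(0,1)$.*

*Proof.* Fix $s\in I$ with $s>0$. Put $F=F_s$, $w=sy_s$ and $U=-1/F$. Then $U$ maps $\mathbb D$ onto the complement, in the sphere, of a subarc of $\gamma_f$ that starts at $0$ and on which $P=P_{f,L}$ has no zero. Let $T$ be the chart of this subarc given by Lemma 2.

The function $\phi=T\circ U$ is continuous up to the unit circle and real there, so it continues analytically across the circle. It is injective in an inner collar, so its local degree at points of the circle is at most $2$. As $\zeta=e^{i\alpha}$ goes around the circle, $\phi$ traverses $[0,\tau]$ monotonically once in each direction. The local degree is therefore $2$ at the two turning points and $1$ elsewhere. It follows that
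$$R(\zeta):=-\frac{\zeta^2\phi'(\zeta)^2}{\phi(\zeta)}=\Big(\frac{\zeta F'(\zeta)}{F(\zeta)}\Big)^2L\Big(\frac{f^2}{F(\zeta)-f}\Big)$$
is holomorphic near the circle. On the circle $R=(\partial_\alpha\phi)^2/\phi$. This is positive except for a zero of order exactly two at $e^{i\theta(s)}$, the preimage of the tip.

The kernel
$$\Big(\frac{\zeta F'(\zeta)}{F(\zeta)}\Big)^2\frac{F(x)^2}{F(\zeta)-F(x)}-\frac{x^2F'(x)}{\zeta-x}$$
is holomorphic in $\mathbb D^2$, because the residues at $\zeta=x$ cancel. Put $x=w(z)$ and apply $L$. We find that $R-N$ extends holomorphically to $\mathbb D$, where
$$N(\zeta)=L\Big(\frac{w^2F'(w)}{\zeta-w}\Big).$$
The function $N$ is holomorphic for $|\zeta|>r$ and vanishes at $\infty$. So $N$ is the negative part of the Laurent series of $R$. Since $R$ is real on the circle, $R=\text{const}+2\operatorname{Re}N$ there. Using $f'/y_s'=sF'(w)$, we obtain
$$H(s,\alpha)=-\frac2s\operatorname{Re}N(e^{i\alpha})=\text{const}-\frac1sR(e^{i\alpha}).$$
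Thus $H(s,\cdot)$ has a unique maximum modulo $2\pi$, at $\theta(s)$, and this maximum is nondegenerate.

The function $H(0,\alpha)=-2\operatorname{Re}\big(e^{-i\alpha}P(0)\big)$ also has a unique, nondegenerate maximum. Since $H$ and its $\alpha$-derivatives are jointly continuous, the maximum point is continuous on $I$, and (8) follows by compactness.

For analyticity, keep $f'$ fixed and consider
$$\mathcal H(s,y,p,\alpha)=-\operatorname{Re}L\big(f'\,b(s,y,\alpha)/p\big).$$
This is real analytic on an open subset of $\mathbb R\times A_r^2\times\mathbb R$. At $(s,y_s,y_s',\theta(s))$, with $0<s<1$, we have $\mathcal H_\alpha=0$ and $\mathcal H_{\alpha\alpha}\neq0$. So locally $\theta(s)=\Theta(s,y_s,y_s')$ modulo $2\pi$, with $\Theta$ real analytic. Then $(y,p)=(y_s,y_s')$ solves the real analytic Banach space system
$$\partial_sy=b(s,y,\Theta),\qquad\partial_sp=b_y(s,y,\Theta)\,p.$$
Hence it is real analytic in $s$, and so is $e^{i\theta}$. ∎

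## 4. When Schiffer's condition is sufficient

Call a regular Schiffer pair $(f,L)$, with control $\theta$, *stable* if $f$ is the only maximizer of $L$ and the operator $\mathcal A=D_\theta G(\theta,L)$ is invertible on $X$.

**Proposition 4.** *Every nonterminal support point belongs to a stable pair. The pair $(K,a_2)$ is stable.*

For the uniqueness part, compare [BL]. The invertibility argument adapts Jacobi's argument that a proper subarc of a minimizing curve has no conjugate points.

*Proof.* Let $\tilde f$ maximize $\tilde L\neq0$, let $\tilde\theta$ be its control, and suppose $\tilde f(\mathbb D)\subset\sigma^{-1}f(\mathbb D)$. Then $f=\sigma\tilde F_\sigma$, and the control of $f$ is $\theta=\tilde\theta(\sigma\,\cdot)$. Put $\omega=\sigma y^{\tilde\theta}_\sigma$ and define
$$L(h)=\sigma^{-1}\tilde L(h\circ\omega)\qquad\text{for }h=O(z^2).$$
For $g\in S$, the function $\hat g=\sigma^{-1}g\circ\omega$ lies in $S$. We have $\hat f=\tilde f$ and
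$$\tilde L(\hat g)-\tilde L(\tilde f)=L(g)-L(f). \tag{9}$$
Thus $f$ maximizes $L$. Moreover, $P_{f,L}(u)=\sigma P_{\tilde f,\tilde L}(\sigma u)$, and $\sigma\gamma_f$ is a proper subarc of $\gamma_{\tilde f}$ starting at $0$. So $(f,L)$ is a regular Schiffer pair.

*Uniqueness.* Let $g$ maximize $L$. By (2), it has a control $\eta$. By (9) and (4), $\hat g$ maximizes $\tilde L$ and has control $\tilde\theta*\eta$. By Lemma 3, both $e^{i(\tilde\theta*\eta)}$ and $e^{i\tilde\theta}$ have real analytic representatives on $(0,1)$. They agree on $(\sigma,1)$, hence everywhere. Therefore $\hat g=\tilde f$ and $g=f$.

*Structure of $\mathcal A$.* For any Schiffer pair, differentiating $G$ gives
$$(\mathcal Av)(s)=H_{\alpha\alpha}(s,\theta(s))\,v(s)+B_v(s)+V_v(s), \tag{10}$$
where
$$B_v(s)=-\operatorname{Re}L\Big(\delta y_0'\,\frac{b_\alpha}{y_s'}\Big),\qquad V_v(s)=-\operatorname{Re}L\Big(f'\Big[\frac{b_{\alpha y}\,\delta y_s}{y_s'}-\frac{b_\alpha\,\delta y_s'}{(y_s')^2}\Big]\Big).$$
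The derivatives of $b$ are evaluated at $(s,y_s,\theta(s))$. By Lemma 3 and (6),
$$B_v\text{ is real analytic on }(0,1),\qquad |V_v(s)|\le C\int_s^1|v|. \tag{11}$$

For our regular pair, (8) shows that $|H_{\alpha\alpha}(s,\theta(s))|$ is bounded away from zero on $[0,1]$. For $\|v\|_\infty\le1$, the functions $\delta y_s$ and $\delta y_s'$ are uniformly bounded and uniformly Lipschitz in $s$. Since $e^{i\theta}$ is continuous, the functions $B_v+V_v$ are uniformly bounded and equicontinuous. Thus $\mathcal A$ is an invertible operator plus a compact one. By the Fredholm alternative it suffices to prove injectivity.

*Injectivity.* Suppose $\mathcal Av=0$. By (7), $D^2J_L(\theta)(v,v)=0$. Put $\hat v(s)=v(s/\sigma)$ for $s\le\sigma$ and $\hat v(s)=0$ for $s>\sigma$. By (4) and (9),
$$D^2J_{\tilde L}(\tilde\theta)(\hat v,\hat v)=0 .$$
The symmetric form $D^2J_{\tilde L}(\tilde\theta)$ is negative semidefinite, because $\tilde\theta$ is a maximum point. So $\hat v$ lies in its kernel. By (7), $\tilde{\mathcal A}\hat v=0$, where $\tilde{\mathcal A}$ is the operator of the pair $(\tilde f,\tilde L)$.

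Apply (10) and (11) to that pair. On $(\sigma,1)$ both $\hat v$ and $V_{\hat v}$ vanish, so $B_{\hat v}=0$ there. By analyticity, $B_{\hat v}=0$ on $(0,1)$. Now (8) on $[0,\sigma]$ gives $|\hat v(s)|\le C\int_s^1|\hat v|$ almost everywhere. Gronwall's inequality yields $\hat v=0$, so $v=0$.

Finally, if $(\tilde f,\tilde L)=(K,a_2)$, then $(f,L)=(K,\sigma a_2)$. A positive factor does not affect stability. ∎

**Proposition 5.** *Let $(f,L)$ be stable and $\|L\|_r<\infty$. There is a neighborhood $\mathcal U$ of $(f,L)$ in $S\times A_r^*$ such that, for every Schiffer pair $(g,M)\in\mathcal U$, the function $g$ is the only maximizer of $M$.*

*Proof.* Let $(f_j,L_j)\to(f,L)$ be any sequence of Schiffer pairs, with controls $\theta_j$ and Hamiltonians $H_j$. Put $e_j=|e^{i\theta_j}-e^{i\theta}|$. For $s<1$, Lemma 3 gives $H_j(s,\theta_j(s))\ge H_j(s,\theta(s))$. Combining this with (8) for $H$, and then using (5), we get
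$$c\,e_j(s)^2\le(H_j-H)(s,\theta_j(s))-(H_j-H)(s,\theta(s))\le C\,e_j(s)\Big(\epsilon_j+\int_s^1e_j\Big),$$
where $\epsilon_j=\|L_j-L\|_r+\|f_j'-f'\|_r\to0$. By Gronwall's inequality, $\|e_j\|_\infty\to0$. After changing the values of $\theta_j$ by multiples of $2\pi$, we have $\theta_j\to\theta$ in $X$. Also $G(\theta_j,L_j)=0$.

If the proposition fails, there is such a sequence in which each $L_j$ has a maximizer $g_j\neq f_j$. Every limit point of $(g_j)$ in the compact set $S$ maximizes $L$, so $g_j\to f$. By (2), the first paragraph applies to $(g_j,L_j)$. It gives controls $\eta_j\to\theta$ of $g_j$ with $G(\eta_j,L_j)=0$.

Since $\mathcal A$ is invertible, the uniqueness part of the implicit function theorem gives $\eta_j=\theta_j$ for large $j$. Then $g_j=f_j$, a contradiction. ∎

## 5. The counterexamples

**Proof of Theorem C(1).** Choose a stable pair $(f,L)$. Let $\mathcal N$ be the real space of functionals $M$ for which $P_{f,M}\,du^2/u$ is real along $\gamma_f$. By (2), every functional maximized by $f$ lies in $\mathcal N$.

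Conversely, let $M\in\mathcal N$. Then $P_{f,M}/P_{f,L}$ is real and bounded on $\gamma_f$. So $(f,L+\delta M)$ is a Schiffer pair for small real $\delta$. By Proposition 5, with $r$ close to $1$, $f$ is the only maximizer of $L+\delta M$ for small $\delta$. This proves the statement about the span.

Let $T$ be a chart for $\gamma_f$. By Lemma 1, the germs $T^{k-1}P_{f,L}$, $k\geq1$, define $\mathbb C$-linearly independent functionals $M_k\in\mathcal N$, with $M_1=L$. The functionals $L+\delta_kM_k$, with small $\delta_k>0$, are as required. ∎

To obtain coefficient functionals we approximate the chart by polynomials.

**Lemma 6.** *Let $(f,L)$ be stable, with $P_{f,L}=uT'^2/T$ for a chart $T$ mapping $\gamma_f$ onto $[0,\tau]$. Let $T_j$ be polynomials of degrees $d_j$ that converge to $T$ uniformly near $\gamma_f$. Assume that $T_j(0)=0$ and that every nonzero root of $T_j$ is multiple.*

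*For large $j$, let $\gamma_j$ be the arc near $\gamma_f$ that $T_j$ maps onto $[0,\tau]$. Let $\kappa_j$ be its capacity, and define $f_j\in S$ by $\gamma_{f_j}=\gamma_j/\kappa_j$.*

*Then $f_j\to f$. For each large $j$ there are coefficient functionals $M_k$ of orders $kd_j+1$, $k\ge1$, such that $f_j$ is the only maximizer of $M_1+\delta M_k$ whenever the real number $\delta$ is sufficiently small, depending on $j$ and $k$.*

*Proof.* By Rouché's theorem, there are inverse branches $T_j^{-1}$ that fix $0$ and converge to $T^{-1}$ uniformly near $[0,\tau]$. So $\gamma_j\to\gamma_f$. Carathéodory's kernel theorem gives $\kappa_j\to1$ and $f_j\to f$.

The polynomial $\hat T_j(u)=T_j(\kappa_ju)$ is a chart for $\gamma_{f_j}$. Since its nonzero roots are multiple,
$$P_j=u\,\hat T_j'^{\,2}/\hat T_j$$
is a polynomial. It has degree $d_j-1$, and $P_j\to P_{f,L}$ uniformly near $\gamma_f$.

Define $M_k=M_{j,k}$ by $P_{f_j,M_k}=\hat T_j^{\,k-1}P_j$. By Lemma 1, it has order $kd_j+1$. Formula (1), with a fixed $r$ close to $1$, shows that $\|M_{j,1}-L\|_r\to0$.

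For large $j$, the pair $(f_j,M_1)$ therefore lies in the interior of the neighborhood $\mathcal U$ of Proposition 5. For small $\delta$, so does $(f_j,M_1+\delta M_k)$. This is a Schiffer pair by Lemma 2, since $1+\delta\hat T_j^{\,k-1}>0$ on $\gamma_{f_j}$. Proposition 5 applies. ∎

**Proof of Theorem A and of (2)⇒(1) in Theorem B.** The stable pair $(K,a_2)$ has $P=1$ and $T(u)=u$. For $d\ge3$, apply Lemma 6 to
$$T_\varepsilon(u)=u(1+i\varepsilon u)^{d-1}$$
along any sequence $\varepsilon\to0^+$. Since
$$T_\varepsilon^{-1}(t)=t-i(d-1)\varepsilon t^2+O(t^3),$$
the resulting arc is not straight. So the resulting function is not a Koebe function.

For $d=3$, the functionals $M_1$ and $M_1+\delta M_2$, with small $\delta>0$, have orders $4$ and $7$. This proves Theorem A.

In general, write $m-1=kd$ and $n-1=ld$, where $k\le l$ and $l\ge2$. For small $\delta>0$, the functionals $M_1+\delta M_k$ and $M_1-\delta M_l$ have orders $m$ and $n$. They are linearly independent over $\mathbb C$ and have the same unique maximizer. ∎

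**Proof of Theorem C(2).** The preceding construction approximates $K$ by functions of the required kind. By rotation it approximates every Koebe function.

Any other support point $\tilde f$ is the limit, as $\sigma\to1$, of the nonterminal support points $\sigma\tilde F_\sigma$. The Koebe functions form a closed set, so it suffices to approximate a non-Koebe nonterminal support point $f$.

Take a stable pair $(f,L)$ and its chart $T$ from Lemma 2. On a simply connected neighborhood of $\gamma_f$, write $T=u\beta^2$ with $\beta$ holomorphic. By Runge's theorem there are polynomials $\beta_j\to\beta$ uniformly near $\gamma_f$. Apply Lemma 6 to $T_j=u\beta_j^2$. For large $j$, the function $f_j$ is not a Koebe function, and it maximizes coefficient functionals of infinitely many different orders. ∎

## 6. Classification for coefficient functionals

We now show that polynomials of the type used in Lemma 6 account for all counterexamples with coefficient functionals.

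**Proposition 7.** *Suppose $f$ maximizes two coefficient functionals $L_1,L_2$, neither a positive multiple of the other. Then there is a polynomial $T$, real on $\gamma_f$, with a simple root at $0$ and all other roots multiple, such that every coefficient functional $L$ maximized by $f$ satisfies*
$$P_{f,L}=q(T)\,uT'^2/T$$
*for some real polynomial $q$. If $d=\deg T$, then $L$ has order $d(\deg q+1)+1$.*

*Proof.* Let $\mathbb F$ be the field of rational functions that are real on $\gamma_f$ away from their poles. By (2), the ratio $P_{f,L_2}/P_{f,L_1}$ is positive on the interior of $\gamma_f$, so it lies in $\mathbb F$. By Lemma 1, it is not constant. Lüroth's theorem gives
$$\mathbb F\oplus i\mathbb F=\mathbb C(T)$$
for some nonconstant rational function $T$. After a Möbius transformation, we may assume that $T$ takes the values $0,1,2$ on $\gamma_f$.

The field automorphism $x+iy\mapsto x-iy$, where $x,y\in\mathbb F$, sends $T$ to another generator. That generator has the form $\mu(T)$ with $\mu$ a Möbius map. On $\gamma_f$ we have $\overline T=\mu(T)$. So $\mu$ fixes $0,1,2$ and is the identity. Therefore $T\in\mathbb F$ and $\mathbb F=\mathbb R(T)$.

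Let $f$ maximize a coefficient functional $L$, and put $Q=P_{f,L}\,du^2/u$. Both $Q$ and $dT^2$ are real along $\gamma_f$, so their ratio lies in $\mathbb F$. Thus $Q$ is the pullback under $T$ of a differential $Q_0=\rho(t)\,dt^2$ with $\rho\in\mathbb R(t)$.

At a point of the sphere, let $\nu$ and $\nu_0$ denote two plus the order of $Q$ and of $Q_0$, respectively. If $e(u)$ is the local degree of $T$, then
$$\nu(u)=e(u)\,\nu_0(T(u)). \tag{12}$$
Since $P_{f,L}$ is a polynomial that does not vanish at $0$,
$$\nu(\infty)<0,\qquad \nu(0)=1,\qquad \nu\ge2\ \text{ elsewhere}.$$

As $T$ is surjective, (12) shows that $T(\infty)$ is the only point where $\nu_0\le0$, and that its only preimage is $\infty$. Because $\rho$ is real, $T(\infty)\in\mathbb R\cup\{\infty\}$. Also $T(0)\in\mathbb R\cup\{\infty\}$, since $0\in\gamma_f$. After a real Möbius transformation, independent of $L$, we have $T(\infty)=\infty$ and $T(0)=0$. Now $T$ is a polynomial, of degree $d$ say, and all finite poles of $\rho$ are simple.

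At $u=0$, (12) gives $e(0)=\nu_0(0)=1$. So $0$ is a simple root of $T$ and a pole of $\rho$. If $u\neq0$ lies over a finite pole of $\rho$, then $e(u)=\nu(u)\ge2$. In particular, all nonzero roots of $T$ are multiple.

Since $e-1\ge e/2$ for $e\ge2$, these roots account for at least $(d-1)/2$ zeros of $T'$. A second finite pole of $\rho$ would account for at least $d/2$ more. This is impossible, because $\deg T'=d-1$. Hence $\rho(t)=q(t)/t$ with $q$ a real polynomial. The formula for the order follows from Lemma 1. ∎

**End of the proof of Theorem B.** Assume (1) and apply Proposition 7. If $d=1$, then $\gamma_f$ is a segment with endpoint $0$, and $f$ is a Koebe function. The case $d=2$ is impossible, since the second root of $T$ would be simple. Thus $d\ge3$, and $d$ divides both $m-1$ and $n-1$. The polynomials $q$ belonging to the two functionals are not both constant, so $n-1\ge2d$. This proves (2).

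For the last assertion, note that $\lfloor(n-1)/3\rfloor\ge1$. If the dimension exceeds one, Proposition 7 applies with $d\geq3$ and bounds it by $\lfloor(n-1)/d\rfloor$. The function in Theorem A attains the bound, by Lemma 6 with $1\le k\le(n-1)/3$. ∎

## 7. A second proof of Theorem A

This argument uses neither Löwner theory nor (2). It rests on the generalized area theorem [Du, Ch. 4]: *if $v(\zeta)=\zeta+O(1)$ is univalent in $|\zeta|>1$ and a polynomial in $v$ has Laurent series $\sum c_k\zeta^k$, then $\sum_{k>0}k|c_{-k}|^2\le\sum_{k>0}k|c_k|^2$.*

For $g\in S$, consider the odd univalent function
$$v_g(\zeta)=\big(-g(-\zeta^{-2})\big)^{-1/2}=\zeta+\frac{a_2}{2\zeta}+\cdots .$$
Let $f$ and $\kappa$ be as in Theorem A, and put $p(v)=v+i\varepsilon\kappa v^3$. By construction, $p(v_f)^2\in[0,4/\kappa]$ on $|\zeta|=1$. So $p(v_f)$ is real there.

For $l=1,2$, expand $p(v_g)^l=\sum_{k\le3l}c_k\zeta^k$ and set
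$$D_l(g)=\sum_{k=1}^{3l}k\big(|c_k|^2-\operatorname{Re}(c_kc_{-k})\big).$$
The area theorem gives
$$2D_l(g)\ge\sum_{k>0}k\,|c_{-k}-\overline{c_k}|^2 . \tag{13}$$
For $g=f$ we have $c_{-k}=\overline{c_k}$, so $D_l(f)=0$.

Put $\Delta=\max_{|\zeta|=2}|v_g-v_f|$. Below, constants are independent of $g$ and of small $\varepsilon$. By Cauchy's estimate, $|a_j(g)-a_j(f)|\le C\Delta$ for $j\le7$.

The quantity $D_l$ is a real polynomial in the real and imaginary parts of $a_2,\dots,a_{3l+1}$. The last coefficient occurs only in a term $\operatorname{Re}(\lambda a_{3l+1})$, with a constant $\lambda\ne0$. Taylor expansion at $f$ therefore gives
$$D_l(g)=\operatorname{Re}L_l(f-g)+E_l,\qquad |E_l|\le C\Delta^2,$$
where $L_l$ is a coefficient functional of order $3l+1$. For $\varepsilon=0$ the polynomial $D_1=1-\frac12\operatorname{Re}a_2$ is affine. Hence $|E_1|\le C\varepsilon\Delta^2$.

The coefficients of nonnegative index of $p(v_g)$ and $p(v_f)$ differ by at most $C\varepsilon\Delta$. By (13) and the Cauchy–Schwarz inequality,
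$$(1-C\varepsilon)\Delta\le\max_{|\zeta|=2}|p(v_g)-p(v_f)|\le C\sqrt{D_1(g)}+C\varepsilon\Delta .$$
So $D_1(g)\ge c\Delta^2$ for small $\varepsilon$, with $c>0$ absolute. Since $D_2\ge0$, for $\delta\ge0$ we obtain
$$\operatorname{Re}(L_1+\delta L_2)(f-g)\ge(c-C\varepsilon-C\delta)\,\Delta^2 .$$
For small $\varepsilon,\delta>0$, the function $f$ is thus the only maximizer both of $L_1$, which has order $4$, and of $L_1+\delta L_2$, which has order $7$. Its omitted arc is not a radial ray, so it is not a Koebe function. ∎
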